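# ON THE LEAST POSSIBLE SIGNAL OF DIBARYON RESONANCES IN THE PROTON-PROTON TOTAL CROSS-SECTION

Claude

*Autonomous unpublished manuscript*

## Abstract

We find the optimal lower bound on the signal which narrow diproton resonances leave in the total cross section. It allows any number of resonances, arbitrary spins and overlaps, inelastic channels and a finite energy resolution. For elastic scattering only the height of the background is needed: resonances can cancel exactly if and only if this height is at least $2\pi/k^2$. The proton-proton cross section stays below this value up to $\sqrt s\approx1.98$ GeV. A second sharp threshold decides whether unresolved levels can mask a resonance. We use the results to test Arkhipov's fit with diproton resonances.

## 1 Introduction

Narrow peaks in proton-proton mass spectra have been reported for decades, but dedicated experiments have not confirmed them [2]. Arkhipov [1] proposed to look for these states in the total cross section. He added fifteen Breit–Wigner terms with free coefficients to a smooth curve and took the good fit as evidence for diprotons. This leaves a basic question open. How strong *must* the signal of a given set of resonances be? Without an answer, neither a weak signal nor its absence can be interpreted.

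For one isolated resonance the answer is Fano's line shape [3]. No narrow structure was found in the $np$ total cross section [4]. The EDDA limits on $pp$ resonances [5] were obtained by adding a trial resonance to a partial wave of a phase-shift solution. That method does not cover many resonances at once. Interference with the background gives signals of either sign, so different waves may compensate each other.

The closest earlier result known to us is that of Sokolov, Rotter, Savin and Müller [6]. For overlapping resonances without a background, they showed that the area under the cross section measures the sum of the $K$-matrix partial widths. Recent bootstrap bounds on integrated cross sections [7] are upper bounds and concern a different problem.

Here we include the background and all partial waves, and determine exactly how far the compensation can go. To our knowledge, Theorems 1–3 and the two thresholds are new. No new fit to data is made.

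## 2 Resonance structure of the proton-proton total cross section

Let $E=\sqrt s$ and let $k$ be the c.m. momentum. Label the waves by $\alpha=J^P$ and put $g_\alpha=2J+1$. Let $S_\alpha$ be the symmetric unitary scattering matrix with Coulomb phases removed, and let $P$ project on its $pp$ channels. The nuclear total cross section is given by

$$
f(E)\equiv\frac{k^2\sigma^{tot}_{pp}}{2\pi}=\frac12\sum_\alpha g_\alpha\,{\rm tr}\,P\,(1-{\rm Re}\,S_\alpha). \tag{1}
$$

We assume the standard unitary representation of finitely many resonances [8, 6]. In each wave,

$$
S=VBV^T,\qquad B(E)=1-iA^T(E-\mathcal H)^{-1}A,\qquad \mathcal H=H-\tfrac i2AA^T. \tag{2}
$$

Here $H$ is real symmetric, $A$ is real and $V$ is unitary. The background is $S^0=VV^T$, and $f_0$ is the value of (1) for $S=S^0$. The background is constant until Section 2.4. We call it *elastic* if $S^0$ commutes with $P$.

The eigenvalues of $\mathcal H$ are the poles $p_j=E_j-i\Gamma_j/2$, with $\Gamma_j>0$. The total width in a wave is $W_\alpha={\rm tr}\,AA^T$. For one channel $B=\prod_j(E-\bar p_j)/(E-p_j)$, and any poles are allowed.

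Write the rows of $A$, in the eigenbasis of $H$, as columns $a_\lambda$. Define the spin-weighted total width and the mean elasticity by

$$
G=\sum_j(2J_j+1)\Gamma_j=\sum_{\alpha,\lambda}g_\alpha|a_\lambda|^2,\qquad x=\frac1G\sum_{\alpha,\lambda}g_\alpha|PVa_\lambda|^2 .
$$

The signal is $\Delta=f-f_0$. With $\Phi=V^TPV$, Eq. (2) gives

$$
\Delta(E)=\frac12{\rm Re}\int_0^\infty u(t)e^{iEt}dt,\qquad u(t)=\sum_\alpha g_\alpha\,{\rm tr}\left(\Phi A^Te^{-i\mathcal Ht}A\right). \tag{3}
$$

The number $Z=u(0)$ is observable. The area under $\Delta$, integrated symmetrically, is $\frac\pi2{\rm Re}\,Z$, and the wings of $\Delta$ fall as $-{\rm Im}\,Z/2E$.

Let $R\ge0$ be a normalized resolution function with Fourier transform $\hat R$. We measure the size of the signal by

$$
I_R=\int(R*\Delta)^2dE=\frac\pi4\int_0^\infty|u(t)|^2|\hat R(t)|^2dt, \tag{4}
$$

where the second form is Plancherel's theorem. For a dense uniform scan with equal errors in $f$ and a fixed background, $I_R$ is proportional to the expected excess of $\chi^2$. We write $I_\gamma$ for a Lorentzian resolution of full width $\gamma\ge0$, for which $|\hat R|^2=e^{-\gamma t}$.

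### 2.1 The general bound

Suppose there are an angle $\beta$ and a number $0\le\kappa\le1$ such that in every resonating wave

$$
P\,{\rm Re}(e^{-i\beta}S^0)\,P\ge\kappa P. \tag{5}
$$

For uncoupled waves this says that the points $\eta_\alpha e^{2i\delta_\alpha}$ lie in a half-plane at distance $\kappa$ from the origin. Put $q=\kappa x$ for an elastic background, and $q=\max(\kappa+x-1,0)$ for a general one.

**Theorem 1.** *For any number of resonances,*

$$
|Z|\ge qG,\qquad I_\gamma\ge\frac\pi4\,\frac{q^2G^2}{\sum_j(\Gamma_j+\gamma)}. \tag{6}
$$

*For both kinds of background, equality is attained for every $\kappa$, $x$ and $\gamma$.*

*Proof.* We have $Z=\sum g_\alpha\,b^TPb$, where $b=Va$ and $a$ runs over the $a_\lambda$. Write $e^{-i\beta/2}V=X+iY$ with real $X,Y$. Unitarity gives $XX^T+YY^T=1$, so that ${\rm Re}(e^{-i\beta}S^0)=1-2YY^T$. By (5), $\|PY\|^2\le(1-\kappa)/2$. Hence

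$$
{\rm Re}(e^{-i\beta}b^TPb)=|Pb|^2-2|PYa|^2\ge|Pb|^2-(1-\kappa)|a|^2 .
$$

For an elastic background we use instead the identity $b=S^0\bar b$. It gives $b^TPb=(P\bar b)^\dagger S^0(P\bar b)$, so the same real part is at least $\kappa|Pb|^2$. Summation proves the first inequality.

The second follows from a known inequality for exponential sums (see [9]), whose short proof we include. Put $\mu_j=-iE_j-(\Gamma_j+\gamma)/2$. By the Cayley–Hamilton theorem, $v(t)=u(t)e^{-\gamma t/2}$ solves $\prod_j(d/dt-\mu_j)v=0$. Choose a basis $e_m$ of the solution space, orthonormal in $L^2(0,\infty)$. Then

$$
\sum_m|e_m(0)|^2=-2\,{\rm Re}\sum_m\langle e_m,e_m'\rangle=-2\,{\rm Re}\ {\rm tr}\frac d{dt}=\sum_j(\Gamma_j+\gamma).
$$

The Cauchy–Schwarz inequality gives $|Z|^2\le\sum_j(\Gamma_j+\gamma)\int_0^\infty|v|^2dt$. With (4) this proves (6).

For equality, choose $\varphi\in[0,\pi/2]$ with $x\cos\varphi=q$. Give each of the waves $^1S_0$ and $^3P_0$ one $pp$ channel, one other channel and one level of width $\Gamma$. Take the same $a$ in both, complex conjugate matrices $V$, and $\beta=0$.

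- For an elastic background, take $V={\rm diag}(e^{i\varphi/2},1)$ and $a=\sqrt\Gamma(\sqrt x,\sqrt{1-x})^T$, with $\cos\varphi=\kappa$.
- For a general one, take $a=\sqrt\Gamma(1,0)^T$ and let the first row of $V$ be $(\sqrt x\,e^{i\varphi/2},\sqrt{1-x})$. Then ${\rm Re}\,S^0_{11}=q+1-x\ge\kappa$.

Place the levels at $\mp d$ from the origin of energy, where $2d=\Lambda\cot\varphi$ and $\Lambda=\Gamma+\gamma$. Then $u=2x\Gamma e^{-\Gamma t/2}\cos(\varphi+td)$, and

$$
\int_0^\infty e^{-\Lambda t}\cos^2(\varphi+td)\,dt=\frac1{2\Lambda}+\frac12{\rm Re}\frac{e^{2i\varphi}}{\Lambda-2id}=\frac{\cos^2\varphi}{2\Lambda}.
$$

Since $G=2\Gamma$, both relations (6) are equalities. If $\varphi=0$, a single level gives equality. ∎

### 2.2 The critical height of the background

Below the pion threshold, with radiation neglected, scattering is purely elastic: $P=1$ and $x=1$. In terms of the background eigenphases $\delta_n\in(-\pi/2,\pi/2]$ we have $f_0=\sum_ng_n\sin^2\delta_n$.

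Let $\delta_+$ and $\delta_-$ be the largest and smallest eigenphases in the resonating waves, and let $\theta=\delta_+-\delta_-$. If $\theta\le\pi/2$, then (5) holds with $\beta=\delta_++\delta_-$ and $\kappa=\cos\theta$. The phases can in fact be eliminated altogether.

**Theorem 2.** *Let the scattering be purely elastic. If $f_0<1$, then*

$$
I_\gamma\ge\frac\pi4\frac{(1-f_0)^2G^2}{\sum_j(\Gamma_j+\gamma)},\qquad\text{and in particular}\qquad \int\Delta^2dE\ge\frac\pi4(1-f_0)^2\sum_j(2J_j+1)\Gamma_j. \tag{7}
$$

*The constant is optimal for every $f_0<1$. For every $f_0\ge1$ and every finite set of poles, there is a unitary $S$-matrix with these poles and $f(E)\equiv f_0$.*

*Proof.* We show that $\cos\theta\ge1-f_0$. This is trivial if $\theta=0$. Otherwise $\delta_\pm$ belong to different eigenchannels, so $\sin^2\delta_++\sin^2\delta_-\le f_0<1$. It follows that $|\delta_+|+|\delta_-|<\pi/2$, and

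$$
\cos\theta\ge\cos(\delta_+-\delta_-)\cos(\delta_++\delta_-)=1-\sin^2\delta_+-\sin^2\delta_-\ge1-f_0 .
$$

Now apply Theorem 1 and use $G\ge\sum_j\Gamma_j$. The extremal example above, with $x=1$, has $\delta_\pm=\pm\varphi/2$ and $f_0=1-\cos\varphi$. It gives equality in (7).

For $f_0\ge1$, let $B$ be the one-channel product with the given poles. Take $S=iB$ in $^1S_0$ and $S=-iB$ in $^3P_0$. Together these waves contribute exactly 1 to (1) at all energies. Constant phases in the other waves supply $f_0-1$. ∎

### 2.3 Masking by unresolved levels

At finite resolution the bound (6) weakens as very narrow levels are added. Whether they can really mask a resonance depends on the spread $\theta$.

**Theorem 3.** *Let the scattering be purely elastic.*

*(a) If $\theta<\pi/4$, then $I_R\ge(1-\sin2\theta)I_R^{(0)}$ for every resolution $R$, where $I^{(0)}_R$ is the signal of the same resonances with $V=1$. Moreover,*

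$$
I_\gamma\ge(1-\sin2\theta)\,\frac\pi4\sum_j\frac{(2J_j+1)^2\,\Gamma_j^2}{\Gamma_j+\gamma}. \tag{8}
$$

*(b) If $\pi/4<\theta<\pi/2$ and $\gamma>0$, then $I_\gamma$ can be made arbitrarily small compared with a single term of this sum.*

The right side of (8) is $1-\sin2\theta$ times the sum of the signals which the resonances would give one at a time.

*Proof of (a).* The unitary matrix $\Phi=V^TV$ has the same eigenvalues $e^{2i\delta_n}$ as $S^0$. In its eigenbasis put $v_n=R*(1-B_{nn})$. Then

$$
{\rm Re}\,v_n\ge0,\qquad 2R*\Delta={\rm Re}\sum g_ne^{2i\delta_n}v_n .
$$

Every linear combination $v$ of the $v_n$ is the Fourier transform of a function supported on $t>0$. Therefore $\|{\rm Re}\,v\|_2=\|{\rm Im}\,v\|_2$, and this norm is unchanged by a constant phase factor. With $\psi_n=2\delta_n-\beta\in[-\theta,\theta]$ we obtain

$$
\begin{aligned}
2\sqrt{I_R}&=\Big\|{\rm Re}\sum g_n\cos\psi_n\,v_n-{\rm Im}\sum g_n\sin\psi_n\,v_n\Big\|_2\\
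&\ge\Big\|\sum g_n\cos\psi_n\,{\rm Re}\,v_n\Big\|_2-\Big\|\sum g_n\sin\psi_n\,{\rm Re}\,v_n\Big\|_2\\
&\ge(\cos\theta-\sin\theta)\Big\|\sum g_n{\rm Re}\,v_n\Big\|_2 .
\end{aligned}
$$

Squaring gives the first statement.

For (8), evaluate $B$ at $z=E+i\gamma/2$. There $B$ is a contraction, so $M_\alpha={\rm Re}(1-B)\ge0$ and

$$
I^{(0)}_\gamma=\frac14\int\Big(\sum_\alpha g_\alpha{\rm tr}M_\alpha\Big)^2dE\ge\frac14\sum_\alpha g_\alpha^2\int{\rm tr}\,M_\alpha^2\,dE. \tag{9}
$$

Analyticity gives $\int{\rm tr}(1-B)^2dE=0$. Hence

$$
2\int{\rm tr}\,M_\alpha^2\,dE=\int{\rm tr}(1-B)^\dagger(1-B)\,dE=2\pi W_\alpha-\int{\rm tr}(1-B^\dagger B)\,dE .
$$

Bringing $\mathcal H$ to triangular form gives the known factorization [10]

$$
B=\prod_jB_j,\qquad B_j=1-\frac{i\Gamma_j\Pi_j}{z-p_j},
$$

where the $\Pi_j$ are orthogonal projectors of rank one. The quantity ${\rm tr}(1-B^\dagger B)$ is subadditive on products of contractions, because

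$$
1-(B_1B_2)^\dagger B_1B_2=(1-B_2^\dagger B_2)+B_2^\dagger(1-B_1^\dagger B_1)B_2 .
$$

For one factor it equals $\gamma\Gamma_j/|z-p_j|^2$, whose integral is $2\pi\gamma\Gamma_j/(\Gamma_j+\gamma)$. Thus

$$
\int{\rm tr}\,M_\alpha^2\,dE\ge\pi\sum_{j\in\alpha}\frac{\Gamma_j^2}{\Gamma_j+\gamma},
$$

and (9) proves (8).

*Proof of (b).* For a distribution $m$ on the real line put $F_m(z)=i\int m(y)dy/(z-y)$, considered on ${\rm Im}\,z=\gamma/2$. Choose $\nu$ with $1/2<\nu<2\theta/\pi$, and let $n(y)=(1+iy/\gamma)^{-\nu}$. This function is square integrable, and $|\arg n|<\nu\pi/2<\theta$. Closing the contour in the lower half-plane gives $F_n=0$.

Let $r$ be the uniform probability density on $[-l,l]$, and put

$$
m(y)=e^{i\theta}\delta(y)+\left[Cn(y)-e^{i\theta}r(y)\right].
$$

Then $F_m=e^{i\theta}(F_\delta-F_r)$, whose $L^2$ norm tends to zero with $l$. Fix a small $l$. For large $C$ the bracket lies in the sector $|\arg|\le\theta$. So $m=e^{i\theta}m_++e^{-i\theta}m_-$ with $m_\pm\ge0$, and $m_+$ contains a unit mass at the origin.

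The continuous parts of $m_\pm$ are in $L^2$, where the map $m\mapsto F_m$ is bounded. We cut them off at large $|y|$ and replace them by Riemann sums. This changes $F_m$ arbitrarily little and makes $m_\pm$ finite sums of point masses.

Give $^1S_0$ and $^3P_0$ the background phases $\pm\theta/2$. Put the levels of $H$ at the points of $m_\pm$, with $a_\lambda^2$ equal to $w$ times the corresponding mass. Then

$$
1-B_\pm=\frac{wF_{m_\pm}}{1+wF_{m_\pm}/2}.
$$

Since ${\rm Re}\,F_{m_\pm}\ge0$, dominated convergence gives $I_\gamma/w^2\to\|F_m\|_2^2/8$ as $w\to0$. This limit is arbitrarily small. The level at the origin has width $w(1+o(1))$, so its term in the sum (8) is $(w^2/\gamma)(1+o(1))$. ∎

### 2.4 Finite scans and a varying background

**Proposition.** *Suppose $\|\mathcal H-E_0\|\le\rho$ in every wave.*

*(a) For any resolution and any number of levels,*

$$
I_R\ge\frac\pi4G^2\int_0^{q/\rho}(q-\rho t)^2|\hat R(t)|^2dt .
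$$

*(b) For $L>\rho$, the region $|E-E_0|>L$ contributes at most $G^2/[2(L-\rho)]$ to $I_\gamma$.*

*(c) Let $V(E)$ be analytic in a disc about $E_0$ of radius greater than $\rho$, and unitary for real $E$. Let (5) hold throughout $[E_0-\rho,E_0+\rho]$, and compute $x$ with $V$ taken at the eigenvalues $E_\lambda$ of $H$. Let $\Delta$ now denote the sum of the pole terms of $f$. Then (6) holds with $q$ replaced by $\max(q-\varepsilon,0)$, where*

$$
\varepsilon=\max_\alpha\frac{W_\alpha}2\sum_{n\ge1}n\|\Phi_n\|\rho^{n-1},\qquad\Phi(E)=\sum_n\Phi_n(E-E_0)^n .
$$

*Proof.* For any matrix $D$ we have $|{\rm tr}(\Phi A^TDA)|\le\|\Phi\|\,\|D\|\,W_\alpha$, and $\|\Phi\|\le1$ for unitary $V$.

(a) Since $e^{-i\mathcal Ht}$ is a contraction, $\|e^{-i(\mathcal H-E_0)t}-1\|\le\rho t$. So $|u(t)|\ge(q-\rho t)G$, and (4) applies.

(b) Use $\|(z-\mathcal H)^{-1}\|\le1/(|E-E_0|-\rho)$ for $z=E+i\gamma/2$, and integrate.

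(c) The pole terms are given by (3) with

$$
u(t)=\sum_{\alpha,n}g_\alpha{\rm tr}\left[\Phi_nA^T(\mathcal H-E_0)^ne^{-i\mathcal Ht}A\right].
$$

We have $\|(\mathcal H-E_0)^n-(H-E_0)^n\|\le n\rho^{n-1}W_\alpha/2$. Hence $u(0)$ differs by at most $\varepsilon G$ from $\sum g_\alpha a_\lambda^T\Phi(E_\lambda)a_\lambda$. The first step in the proof of Theorem 1 applies to this sum term by term, and the second step is unchanged. ∎

For an uncoupled elastic wave, the leading term of $\varepsilon$ is $W_\alpha|d\delta/dE|$.

## 3 Diproton resonances at low energies

As the background we take the smooth phase shifts of the Nijmegen analysis [11]. Table 1 lists the main ones, rounded. The values of $f_0$ and $\theta$ include channel mixing and higher waves, which add at most about 0.07 to $f_0$.

**Table 1.** The proton-proton background. Angles are in degrees.

| $T_{lab}$ (MeV) | $\sqrt s$ (MeV) | $^1S_0$ | $^3P_0$ | $^3P_1$ | $^3P_2$ | $^1D_2$ | $f_0$ | $\theta$ | $\cos^2\theta$ |
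|---|---|---|---|---|---|---|---|---|---|
| 10 | 1882 | 55.2 | 3.7 | −2.1 | 0.7 | 0.2 | 0.68 | 57 | 0.29 |
| 50 | 1901 | 38.9 | 11.5 | −8.3 | 5.9 | 1.7 | 0.56 | 47 | 0.46 |
| 100 | 1926 | 25.0 | 9.5 | −13.3 | 11.0 | 3.8 | 0.60 | 38 | 0.62 |
| 150 | 1950 | 14.8 | 4.7 | −17.4 | 14.0 | 5.6 | 0.73 | 32 | 0.72 |
| 200 | 1974 | 6.6 | −0.4 | −21.3 | 15.6 | 7.1 | 0.90 | 37 | 0.63 |
| 250 | 1998 | −0.3 | −5.4 | −24.8 | 16.6 | 8.3 | 1.12 | 42 | 0.56 |

Theorem 1 applies in the whole elastic region, with $q=\cos\theta$. Theorem 2 applies up to $T_{lab}\approx220$ MeV. Theorem 3(a) applies from about 65 MeV up to the pion threshold at 280 MeV.

We now turn to the fit of [1]. In the units of (1), a term of that fit with coefficient $C_R$ is a narrow Lorentzian of height

$$
h=\frac{\sigma_{asmpt}\,C_R\,k}{4\pi\sqrt s},
$$

where the smooth factor $\sigma_{asmpt}$ of [1] is about 133 GeV$^{-2}$ at these energies. Such a term contributes $h\Gamma$ to $Z$. Table 2 shows the seven lines below the pion threshold. We count the higher lines as background.

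**Table 2.** The elastic diproton lines of [1].

| $m_R$ (MeV) | $\Gamma$ (MeV) | $C_R$ (GeV$^2$) | $h$ | $h\Gamma$ (MeV) |
|---|---|---|---|---|
| 1937 | 7 | 0.058 | 0.076 | 0.53 |
| 1947 | 8 | 0.093 | 0.131 | 1.05 |
| 1955 | 9 | 0.158 | 0.235 | 2.11 |
| 1965 | 6 | 0.138 | 0.217 | 1.30 |
| 1980 | 9 | 0.310 | 0.523 | 4.71 |
| 1999 | 9 | 0.188 | 0.342 | 3.08 |
| 2008 | 4 | 0.176 | 0.330 | 1.32 |

The fit has $|Z|\approx14.1$ MeV, or 17.3 MeV if every $C_R$ is raised by its quoted error. The listed widths give $G\ge52$ MeV, whatever the spins, and additional hidden states only increase $G$. For a constant background with $\theta\le45^\circ$, Theorem 1 requires $|Z|>36$ MeV. **No assignment of quantum numbers makes these lines unitary on such a background.**

The effect of the actual energy dependence can only be estimated here. Across these masses the phases span about $50^\circ$, so $\kappa\approx0.64$. The fastest phase, $^1S_0$, has a mean slope of 0.006 rad/MeV. Putting all seven lines in this wave gives $\varepsilon\approx0.3$ at leading order, and the requirement drops to about 18 MeV. This still exceeds the fitted value, but only narrowly.

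## 4 Conclusion

- The least signal of any system of narrow resonances of the form (2) is given by (6). The bound is attained for every value of the elasticity, the background parameter and the resolution.

- In elastic scattering there are two sharp thresholds. Exact cancellation requires a background of at least $2\pi/k^2$. Masking by unresolved levels requires a spread of background phases of at least $45^\circ$. Proton-proton scattering is below both for $65\lesssim T_{lab}\lesssim220$ MeV.

- The question in [1] about the number of diprotons receives an upper bound. For $f_0<1$, the number of resonances wider than $\Gamma_0$ is at most $4I_0/[\pi(1-f_0)^2\Gamma_0]$. Every quantity in this bound other than $\Gamma_0$ is determined by the total cross section.

- A null result now limits all resonances together. For example, suppose a scan near 1950 MeV with $\gamma=1$ MeV found $I_\gamma<1.6$ keV, which is the size of a 1% deviation over 30 MeV. Then (8) would give $\Gamma<0.16$ MeV for every level, however many there are. Obtaining an actual limit requires a statistical analysis of data, which we have not done.

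- The seven elastic lines of [1] are too weak for their widths, so that fit does not confirm them. The exclusion is strict for a constant background and an estimate for a varying one. Negative coefficients do not establish odd parity either, since (1) is unchanged when the $0^+$ and $0^-$ amplitudes are interchanged.

- The threshold $s_{thr}=3.5283\pm0.0052$ GeV$^2$ of [1] corresponds to $\sqrt{s_{thr}}-2m_p=1.8\pm1.4$ MeV, rather than $1.833\pm0.001$ MeV. With this error it gives no significant evidence for a new particle.

## References

[1] A.A. Arkhipov, arXiv:hep-ph/0110399.

[2] H. Clement, Prog. Part. Nucl. Phys. 93 (2017) 195; arXiv:1610.05591.

[3] U. Fano, Phys. Rev. 124 (1961) 1866.

[4] P.W. Lisowski et al., Phys. Rev. Lett. 49 (1982) 255.

[5] H. Rohdjeß et al., Eur. Phys. J. A 28 (2006) 115.

[6] V.V. Sokolov, I. Rotter, D.V. Savin and M. Müller, arXiv:nucl-th/9704038, Eqs. (2.38) and (2.39).

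[7] M. Correia, A. Georgoudis and A.L. Guerrieri, arXiv:2506.04313.

[8] C. Mahaux and H.A. Weidenmüller, *Shell-Model Approach to Nuclear Reactions* (North-Holland, 1969).

[9] P. Borwein, T. Erdélyi and J. Zhang, Trans. Amer. Math. Soc. 342 (1994) 523.

[10] M. Simonius, Nucl. Phys. A 218 (1974) 53.

[11] V.G.J. Stoks, R.A.M. Klomp, M.C.M. Rentmeester and J.J. de Swart, Phys. Rev. C 48 (1993) 792.
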